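# Dimer moves preserve coherence: a proof by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izosimov and Pylyavskyy proved that the local moves of the dimer model preserve coherence of double circuit configurations. We prove this in a few lines, directly from the definitions. The vectors and covectors can be scaled so that every edge deleted or created by a move has weight 1, and then no multi-ratio can change.

## 1. Previous work and what is new

Izosimov and Pylyavskyy [IP] combined the circuit configurations of Affolter, Glick, Pylyavskyy and Ramassamy [AGPR] with the coherent tilings of Fomin and Pylyavskyy [FP]. Their main theorem [IP, Theorem 5.2] reads:

> Moves preserve coherence of double circuit configurations.

It yields incidence theorems for pentagram maps, pentagram spirals and Q-nets.

The only earlier proof I know is the original one. It treats degree-two moves by a cancellation identity, and urban renewal in four steps:

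1. Build an auxiliary tiling containing both the old and the new edges.
2. Translate coherence of the old square into an incidence statement by [FP, Proposition 2.5]. Deduce the corresponding incidences for four auxiliary tiles, and translate them back.
3. Obtain coherence of the central tile from the master theorem [FP, Theorem 2.6]: if all tiles but one on a closed oriented surface are coherent, so is the last.
4. Glue the auxiliary tiles to their neighbours.

**What is new** is the proof in Section 3. It replaces these four steps by one rescaling and bilinearity. It quotes no result, and it treats the central face and the surrounding faces together. Degree-two moves work for the same reason as urban renewal.

Rescaling, or gauge fixing, is a standard device. It appears in [AGPR], in the spectral-curve argument of [IP, Proposition 9.5], and in Izosimov's study of incidence theorems through flat connections [I]. The observation here is that a scaling that trivializes the old square extends linearly to everything the move creates.

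Sections 2 and 3 contain the whole proof. Section 4 shows that its hypothesis is sharp, records two by-products, and verifies the circuit conditions that [IP] leaves to the reader. Section 5 gives a direct proof of the pentagram theorem with which [IP] opens.

## 2. Definitions

Let $V$ be a finite-dimensional vector space over a field $K$. A *tiling* is a bipartite graph that cuts a closed surface $\Sigma$ into disks, with a point of $\mathbb P(V)$ at each white vertex and a hyperplane at each black vertex.

At each vertex, choose a vector or covector representing the label. We call it a *lift* and denote it by the same letter. Angle brackets denote linear spans in $V$ or $V^*$.

The *weight* of an edge joining a point $A$ to a hyperplane $\ell$ is $\ell(A)$. The *multi-ratio* of a closed walk $A_1,\ell_1,\dots,A_n,\ell_n$ with nonzero weights is

$$
\frac{\ell_1(A_1)\,\ell_2(A_2)\cdots \ell_n(A_n)}{\ell_1(A_2)\,\ell_2(A_3)\cdots \ell_n(A_1)}. \tag{1}
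$$

Rescaling a lift multiplies the numerator and denominator by the same factor, so we may choose the lifts freely.

A tiling is *coherent* if all weights are nonzero and the boundary of every face has multi-ratio 1. It is a *double circuit configuration* if the labels of the neighbours of each vertex form a circuit, that is, a minimal linearly dependent family.

There are two kinds of moves.

**Degree-two moves.** *Removal* contracts a path $\ell - A - \ell$, whose middle vertex has degree two, to one vertex labelled $\ell$. *Addition* is the reverse. The neighbours of $\ell$ are split into two nonempty consecutive groups $S$ and $T$, and the new point is $A=\langle S\rangle\cap\langle T\rangle$. Both moves are also allowed with the colours exchanged.

**Urban renewal.** The four sides of a quadrilateral face $A,c,B,d$ are deleted. Four vertices and eight edges are created as shown, and all other edges are kept.

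```
 d ------- B          d         B
 |         |           \       /
 |         |            F --- h
 |         |    -->     |     |
 |         |            g --- E
 |         |           /       \
 A ------- c          A         c
```

For a corner $v$, let $N_v$ be the span of the labels at the other ends of its kept edges. The new labels are

$$
\begin{aligned}
E&=\langle A,B\rangle\cap N_c, &\qquad g&=\langle c,d\rangle\cap N_A,\\
F&=\langle A,B\rangle\cap N_d, & h&=\langle c,d\rangle\cap N_B.
\end{aligned} \tag{2}
$$

These are the rules of [IP], with $g$ and $h$ written as covectors.

The inner square is a new face. In the boundaries of the other faces, each deleted side is replaced by a detour along three new edges. For example, $A,c$ becomes $A,g,E,c$.

## 3. The theorem and its proof

**Theorem 1.** *Apply a move to a coherent tiling, in particular to a coherent double circuit configuration. The result is coherent whenever its multi-ratios are defined, that is, whenever no new edge has weight zero.*

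**Proof.** It suffices to choose lifts so that every deleted or created edge has weight 1. Then the multi-ratio of each surviving face only loses or gains factors equal to 1, and that of a new face has only such factors.

For a degree-two move, use the same lift for all copies of the repeated label. The two edges at the degree-two vertex then have equal weights. Scale that vertex to make them 1.

For urban renewal, scale $A$, $B$ and then $d$ so that $c(A)=c(B)=d(A)=1$. Coherence of the old square gives $d(B)=1$. Hence

$$
(\gamma c+\delta d)(\alpha A+\beta B)=(\gamma+\delta)(\alpha+\beta) \tag{3}
$$

for all scalars $\alpha,\beta,\gamma,\delta$. By (2), $E,F$ are combinations of $A,B$, and $g,h$ are combinations of $c,d$. Their coefficient sums are the nonzero weights $c(E)$, $d(F)$, $g(A)$, $h(B)$. Scale $E,F,g,h$ to make these sums 1. By (3), all eight new edges have weight 1. ∎

## 4. Complements

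Nothing in this section is needed for the proof above.

### 4.1. The hypothesis loses nothing

Nonzero weights are part of coherence, so the condition in Theorem 1 is necessary as well as sufficient. In [IP], moves are applied to generic input. The proof there needs the same condition, because non-incidence is a hypothesis of [FP, Proposition 2.5].

If denominators are cleared, no condition is needed. Omit the scaling of the new labels. By (3), each passage of a face through one of $E,F,g,h$ contributes the coefficient sum of that label to both the numerator and the denominator of (1). A new degree-two vertex likewise contributes the common weight of its edges to both. So after any move, numerator and denominator are equal on every face. The only possible failure is $0/0$.

This failure does occur. Take the $4\times4$ square grid on a torus and $V=\mathbb R^5$. Label the white vertices by vectors $(1,t,t^2,0,0)$ with distinct values of $t$, and the black vertices by covectors $(1,0,0,u,u^2)$ with distinct values of $u$. All weights are 1, and any four labels of one colour form a circuit by the Vandermonde determinant. At one face, take $t=\pm1$ for $A,B$ and $t=\pm2$ for the other two neighbours of $c$. Then $E=(0,1,0,0,0)$, so $c(E)=0$.

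### 4.2. Two by-products

*The cohomology class is conserved.* The multi-ratios of closed walks in a coherent tiling define a class in $H^1(\Sigma,K^\times)$. On a torus, this is the point of the spectral curve studied in [IP, Section 9]. Rerouting any closed walk across a move preserves its homotopy class and changes only edges of weight 1. So the moves in Theorem 1 preserve this class.

*Orientability and commutativity are not needed.* The proof never orients $\Sigma$. Over a division ring, let $V$ be a right vector space, and define coherence by requiring the ordered product $\prod_i \ell_i(A_i)^{-1}\ell_i(A_{i+1})$ around each face to be 1. Rescaling only conjugates this product. The proof then applies unchanged, with $A\alpha+B\beta$ in (3).

### 4.3. The circuit conditions

The circuit conditions do not involve coherence, and their behaviour under moves is known [AGPR, Section 3.3]. We include a proof so that both halves of the model are covered. Neighbours are counted once for each edge.

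**Lemma 2.** *Let $S,T$ be nonempty finite families of points. Then $S\sqcup T$ is a circuit if and only if $\langle S\rangle\cap\langle T\rangle$ is a single point $X$ and both $S\sqcup\{X\}$ and $T\sqcup\{X\}$ are circuits.*

**Proof.** Either condition forces each of $S,T$ to be independent. Linear relations on $S\sqcup T$ then correspond bijectively to vectors of $\langle S\rangle\cap\langle T\rangle$, expanded in the two bases $S$ and $T$. Both conditions say that this intersection is spanned by one vector whose coordinates in both bases are all nonzero. ∎

**Proposition 3.** *Start with a double circuit configuration.*

1. *Addition is always defined and preserves the circuit conditions.*
2. *Removal preserves them if and only if the spans of the remaining neighbours of the two merged vertices meet only in the removed label.*
3. *Urban renewal is defined if and only if all four corners have degree at least three. It then preserves the circuit conditions if and only if $E\ne F$ and $g\ne h$ projectively.*

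**Proof.** Parts 1 and 2 are Lemma 2 at the split or merged vertex. A new degree-two vertex sees two equal labels, which form a circuit. All other vertices see the same labels as before.

In part 3, a corner $v$ of degree two has $N_v=0$, so (2) defines no label. Suppose all corners have degree at least three. Apply Lemma 2 at $c$ with $S=\{A,B\}$. It shows that $E$ is a point, that the new neighbours of $c$ form a circuit, and that $A,B,E$ are distinct. The same holds for $d$ and $F$. So the collinear triples $A,E,F$ and $B,E,F$, seen by $g$ and $h$, are circuits exactly when $E\neq F$. The argument at the white vertices is dual. ∎

Together, Theorem 1 and Proposition 3 say exactly when a move takes a coherent double circuit configuration to another one.

## 5. The pentagram theorem

The applications in [IP] follow from Theorem 1 as they do there. The first of them, [IP, Theorems 1.1 and 6.3], also has a direct proof by rescaling. The authors remark that successive applications of Desargues' theorem would prove it. The computation below is the classical linear proof of Desargues' theorem, used once per incidence.

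For a planar $n$-gon $P$ and a fixed $k$ with $2\le k\le n-2$, put
$$p_j=P_jP_{j+k},\qquad P'_j=p_j\cap p_{j+1}.$$
The map $P\mapsto P'$ is the pentagram map $T_k$, and the side $P'_jP'_{j+1}$ is $p_{j+1}$. Define $q_j$, $p'_j$, $q'_j$ in the same way from $Q$, $P'$, $Q'$. We say that $Q$ is *inscribed* in $P$ if $Q_j\in P_jP_{j+1}$ for all $j$.

We assume the general position implicit in the graph encoding of [IP]. The polygons $P''$ and $Q''$ are defined, no three of $P_j,P_{j+1},P_{j+k},P_{j+k+1}$ are collinear, and none of these four points lies on $q_j$.

**Theorem 4.** *If $Q$ is inscribed in $P$ and $Q'$ in $P'$, then $Q''$ is inscribed in $P''$.*

**Proof.** Fix $i$. The side $s=P_{i+k}P_{i+k+1}$ contains the points
$$P_{i+k}=p_i\cap p_{i+k},\qquad P_{i+k+1}=p_{i+1}\cap p_{i+k+1},\qquad Q_{i+k}=q_i\cap q_{i+k}.$$
The lines in each pair are distinct: $p_j=p_{j+k}$ would give $p'_{j-1}=p'_j$ and leave $P''$ undefined, and likewise for $Q$. By general position, none of the six lines is $s$. So we can scale their covectors to get
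$$s=p_i-p_{i+k}=p_{i+1}-p_{i+k+1}=q_i-q_{i+k}.$$
Since $Q'$ is inscribed in $P'$, each $Q'_j$ lies on $q_j$, $q_{j+1}$ and $p_{j+1}$. Therefore

$$
\begin{aligned}
p_i-p_{i+1}&=p_{i+k}-p_{i+k+1} &&\text{vanishes at } P'_i,\ P'_{i+k},\\
p_{i+1}-q_i&=p_{i+k+1}-q_{i+k} &&\text{vanishes at } Q'_i,\ Q'_{i+k},\\
q_i-p_i&=q_{i+k}-p_{i+k} &&\text{vanishes at } Q'_{i-1},\ Q'_{i+k-1}.
\end{aligned}
$$

These three covectors are nonzero, because $p_i,p_{i+1},q_i$ are distinct lines. So they represent $p'_i$, $q'_i$ and $q'_{i-1}$. Their sum is zero, and hence $Q''_{i-1}=q'_{i-1}\cap q'_i$ lies on $p'_i=P''_{i-1}P''_i$. ∎

By induction, $T_k^m(Q)$ is inscribed in $T_k^m(P)$ for as long as the iterates stay in general position.
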